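\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,enumitem}

\title{The asymptotic genus of modular pants and flip graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{dff}{Definition}[section]

\newcommand{\MP}[1]{\mathcal{MP}\left(#1\right)}
\newcommand{\MPl}[1]{\mathcal{MP}^{\mathrm{lab}}\left(#1\right)}
\newcommand{\MF}[1]{\mathcal{MF}\left(#1\right)}
\newcommand{\MFo}[1]{\mathcal{MF}^{+}\left(#1\right)}
\newcommand{\Pro}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\begin{abstract}
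The quotients of the pants graph and the flip graph of a surface by the mapping class group are finite graphs, whose genus was estimated up to multiplicative constants by Parlier and Petri. We determine the exact asymptotics in both cases. Expressed in terms of the number of vertices, our formulas come with a power saving in the error term, and they persist as long as the number of punctures is small compared to the genus. For the pants graph with labelled punctures the asymptotic formula holds for all surfaces of large complexity. Both the upper and the lower bounds are probabilistic.
\end{abstract}

\maketitle

\section{Introduction}

Pants decompositions and triangulations of a surface can be organized into graphs that serve as combinatorial models for Teichm\"uller space and the mapping class group. The pants graph, whose edges are elementary moves, is quasi-isometric to Teichm\"uller space with the Weil--Petersson metric \cite{Bro}. The flip graph, whose edges exchange one arc of a triangulation for another, is quasi-isometric to the mapping class group (see for example \cite{DP}). Dividing by the extended mapping class group of the surface $\Sigma_{g,n}$ of genus $g$ with $n$ punctures gives two finite graphs, the modular pants graph $\MP{\Sigma_{g,n}}$ and the modular flip graph $\MF{\Sigma_{g,n}}$. Our subject is their {\it graph genus} $\gamma$.

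This invariant was first studied by Parlier and Petri \cite{PP}. For the modular curve graph of a closed surface $\Sigma_g$ they deduced an exact formula from the Ringel--Youngs theorem. For $\MP{\Sigma_g}$ and $\MF{\Sigma_{g,1}}$ they found the order of growth of the genus. Their method is to estimate the number $q$ of edges and to use that a simple graph of large average degree has genus roughly between $q/6$ and $q/2$. It therefore leaves a gap of a factor at least $3$, and for the pants graph their two bounds differ by a factor $3\ee^4$. We know of no later improvement. Our first result closes the gap for both graphs.

\begin{thmA}
For $g\rightarrow\infty$ we have
$$
\gamma\left(\MP{\Sigma_g}\right)\sim \frac{5\ee^3}{12\sqrt{\pi}}\cdot\frac{1}{\sqrt{2g-2}}\left(\frac{6g-6}{4\ee}\right)^g
$$
and
$$
\gamma\left(\MF{\Sigma_{g,1}}\right)\sim \frac{\ee}{48\sqrt{\pi}}\cdot\frac{1}{(4g-2)^{3/2}}\left(\frac{12g-6}{\ee}\right)^{2g}.
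$$
\end{thmA}

This combines Corollaries \ref{cor_mp} and \ref{cor_mf}. The first constant lies between the bounds $\frac{1}{3\ee\sqrt\pi}$ and $\frac{\ee^3}{\sqrt\pi}$ of \cite[Theorem 6.2]{PP}. The second lies below the bounds $\frac{\ee}{18\sqrt\pi}$ and $\frac{\ee}{6\sqrt\pi}$ printed in \cite[Theorem 7.2]{PP}, which should both be divided by $4$. One factor $2$ arises because the count of triangulations used there distinguishes mirror images. The other arises because the printed constants correspond to $6g-3$ edges per vertex instead of $(6g-3)/2$.

Theorem A is a consequence of a statement that also allows punctures. We write $p(G)$ for the number of vertices of a graph $G$.

\begin{thmB}
Uniformly for $g\geq 2$ and $n\leq g$ we have
$$
\gamma\left(\MP{\Sigma_{g,n}}\right)=\left(\frac{5}{24}+O\left(g^{-1/9}+\frac ng\right)\right)(3g-3+n)\;p\left(\MP{\Sigma_{g,n}}\right)
$$
and, if $n\geq 1$,
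$$
\gamma\left(\MF{\Sigma_{g,n}}\right)=\left(\frac{1}{8}+O\left(g^{-1/9}+\frac ng\right)\right)(6g-6+3n)\;p\left(\MF{\Sigma_{g,n}}\right).
$$
\end{thmB}

Let $\MPl{\Sigma_{g,n}}$ be the quotient of the pants graph by the mapping classes that fix every puncture. For this graph no relation between $g$ and $n$ is needed.

\begin{thmC}
Uniformly over all surfaces of complexity $\kappa=3g-3+n\geq 2$ we have
$$
\gamma\left(\MPl{\Sigma_{g,n}}\right)=\left(\frac{5}{24}+O\left(\frac{1}{\log\kappa}\right)\right)\kappa\;p\left(\MPl{\Sigma_{g,n}}\right).
$$
\end{thmC}

For $g=0$ this is the nearest neighbour interchange graph on trivalent trees with $n$ labelled leaves, whose genus is thus asymptotic to $\frac{5}{24}\,n\,(2n-5)!!$. The method also gives the asymptotic genus of the associahedron (Corollary \ref{cor_ass}). We do not expect the error terms to be optimal, and we do not determine the constants for $\MP{\Sigma_{g,n}}$ and $\MF{\Sigma_{g,n}}$ when $n/g$ stays away from $0$.

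The constants can be explained as follows. Two moves in disjoint parts of the surface commute, so both graphs contain many $4$-cycles. The modular flip graph turns out to have an embedding in which almost all faces are such squares, and no embedding with many triangular faces. Its genus is therefore about $q/4$, like that of a hypercube \cite{BH}. In the modular pants graph, the three ways of cutting a four-holed sphere form a triangle, and a typical edge lies in no other triangle. The best one can hope for is that a typical edge has a triangle on one side and a square on the other. This gives about $q/3+q/4$ faces and genus about $5q/24$.

To construct the embeddings we select the faces through a large matching in a hypergraph. This strategy was used by R\"odl and Thomas \cite{RT} for random graphs and by Jing and Mohar \cite{JM} for random bipartite graphs. Here it is combined with a random orientation of the triangles, and with a random colouring that keeps the selected faces from closing up too early around a vertex. We also have to show that taking the quotient creates few unexpected short cycles. As in \cite{PP}, this is reduced to a question about approximate automorphisms of random cubic graphs. We need a quantitative answer, which we prove by the orbit counting method used for automorphisms by Bollob\'as \cite{Bol} and by McKay and Wormald \cite{MW}.

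Section 2 contains the definitions and two basic bounds on the genus. Section 3 deals with random cubic graphs. In Section 4 we construct the embeddings and prove a general formula for the genus. This formula is applied to the pants graph in Section 5 and to the flip graph in Section 6.

\section{Preliminaries}

We first collect what we need about embeddings, and then describe our graphs in a common language. Throughout, $C$ denotes an absolute constant that may change from line to line, and all implied constants are absolute.

\subsection{The genus of a graph}

The genus $\gamma(G)$ of a graph $G$ is the least genus of a closed orientable surface in which $G$ embeds. It is not affected by loops or multiple edges, so we regard the modular graphs as simple graphs. We use two standard facts about a connected graph \cite{MT}: its minimal genus embeddings are cellular, and every choice of cyclic orders on the edges at its vertices defines a cellular embedding in an orientable surface.

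\begin{lem}\label{lem_lower}
Let $G$ be a connected simple graph with $p\geq3$ vertices and $q$ edges. If a minimal genus embedding of $G$ has $f_3$ triangular faces, then
$$
\gamma(G)\geq \frac q4-\frac{f_3}{8}-\frac p2.
$$
\end{lem}

\begin{proof}
If there are $f$ faces, then $2q\geq 3f_3+4(f-f_3)$ and $2-2\gamma(G)=p-q+f$.
\end{proof}

A {\it dart} is a directed edge. Let $\mathcal{K}$ be a family of directed cycles in a simple graph, no two of which share a dart. For each vertex $v$, set $\theta_v(u)=w$ whenever $u\to v\to w$ is part of a member of $\mathcal K$. This defines a partial injection on the neighbours of $v$. The closed orbits of the maps $\theta_v$ are called {\it blossoms}. The next lemma is essentially due to R\"odl and Thomas \cite{RT} (see also \cite{JM}).

\begin{lem}\label{lem_upper}
Let $G$ be a connected simple graph with $p\geq 2$ vertices and $q$ edges. If $\mathcal K$ has $k$ blossoms, then
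$$
\gamma(G)\leq \tfrac12\left(q-|\mathcal K|+k\right).
$$
\end{lem}

\begin{proof}
For each blossom, remove from $\mathcal K$ a cycle that contributes to it. Now no $\theta_v$ has a closed orbit, so each extends to a cyclic order on the neighbours of $v$. In the resulting embedding all remaining cycles are faces, and Euler's formula gives the bound.
\end{proof}

\subsection{Cubic graphs and Whitehead moves}

By a {\it cubic graph} we mean a finite graph, with loops and multiple edges allowed, whose vertices are trivalent apart from a possibly empty set of labelled {\it leaves} of degree one. Isomorphisms act on half-edges and preserve the labels of the leaves.

Let $e$ be an edge with distinct trivalent ends $u$ and $v$. A {\it Whitehead move} at $e$ takes a half-edge at $u$ and a half-edge at $v$, neither belonging to $e$, and exchanges the vertices to which they are attached. All vertices and edges keep their names. Up to exchanging the names $u$ and $v$, there are two Whitehead moves at $e$.

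In a cubic tree, every edge divides the leaves into two sets, which form its {\it split}. Two splits {\it cross} if each part of one meets each part of the other. Splits of the same tree never cross. A Whitehead move at $e$ replaces the split of $e$ by one that crosses it, and preserves the splits of all other edges.

\subsection{The pants graph}

A pants decomposition of $\Sigma_{g,n}$ has $3g-3+n$ curves. Its dual graph has a trivalent vertex for each of the $2g-2+n$ pairs of pants, an edge for each curve and a leaf for each puncture. The homeomorphism type of the decomposition is determined by the dual graph. An elementary move in a one-holed torus does not change the dual graph, and the elementary moves in a four-holed sphere realize the two Whitehead moves at the corresponding edge. We can therefore use the following definition.

\begin{dff}
The vertices of $\MPl{\Sigma_{g,n}}$ are the isomorphism classes of connected cubic graphs with $2g-2+n$ trivalent vertices and $n$ labelled leaves. Two distinct classes are adjacent if they are related by a Whitehead move. The graph $\MP{\Sigma_{g,n}}$ is defined in the same way with the labels forgotten.
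\end{dff}

In the labelled case we write $\Gamma(X)$ for the dual graph of a decomposition $X$. In the unlabelled case we let $\Gamma(X)$ be the dual graph with a loop attached to every leaf. This is a cubic graph with $2g-2+2n$ vertices and no leaves.

\subsection{The flip graph}

Let $n\geq1$. A triangulation $X$ of $\Sigma_{g,n}$ with vertices at the punctures has $6g-6+3n$ arcs and $4g-4+2n$ triangles. Up to orientation preserving homeomorphism it is determined by its dual cubic graph $\Gamma(X)$, together with a cyclic order of the half-edges at each vertex. An arc can be flipped exactly when its dual edge is not a loop, and the flip acts on $\Gamma(X)$ as one of the two Whitehead moves at that edge.

\begin{dff}
The vertices of $\MF{\Sigma_{g,n}}$ are the triangulations of $\Sigma_{g,n}$ up to homeomorphism. Two distinct classes are adjacent if they are related by a flip. The graph $\MFo{\Sigma_{g,n}}$ is defined in the same way using only orientation preserving homeomorphisms.
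\end{dff}

\subsection{Move systems}

The following properties are shared by all these graphs.

\begin{dff}
A move system with parameters $s\in\{2,3\}$ and $d$ consists of objects, moves and equivalences such that:
\begin{itemize}[leftmargin=0.3in]
\item[-] Each object $X$ has a connected cubic graph $\Gamma(X)$ with $d$ distinguished edges, called active, whose ends are trivalent.
\item[-] At each active edge $e$ that is not a loop there are $s-1$ moves, which act on $\Gamma(X)$ as Whitehead moves at $e$. Together with $X$, their results form the pencil of $(X,e)$. Any two of its $s$ members are related by a move at $e$.
\item[-] Moves at edges without a common end commute.
\item[-] An equivalence between objects induces an isomorphism of their cubic graphs, and carries sequences of moves to corresponding sequences of moves with equivalent results.
\end{itemize}
The graph $G$ of the system has the equivalence classes $[X]$ as vertices, two distinct classes being adjacent if they are related by a move. We require $G$ to be finite and connected.
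\end{dff}

Note that $G$ has maximal degree at most $(s-1)d$. For the modular pants graphs, $s=3$ and $d=3g-3+n$, the active edges being those dual to curves. For the modular flip graphs, $s=2$ and $d=6g-6+3n$. Connectivity is classical \cite{HT}, \cite{Hat}.

\section{Random cubic graphs}

The aim of this section is to show that short sequences of moves rarely lead to equivalent objects unless there is an obvious reason for it.

We use the configuration model. Take trivalent vertices $1,\ldots,N$ and $m\leq N+2$ labelled leaves, with $3N+m$ even. Let $\Omega_{N,m}$ be the set of pairings of their $3N+m$ half-edges, with the uniform probability measure. Every pairing defines a cubic graph $\Gamma$. If $H$ is a fixed multigraph with $h$ edges on these vertices, then
\begin{equation}\label{eq_sub}
\Pro{H\subset\Gamma}\leq (C/N)^h.
\end{equation}
Indeed, there are at most $9^h$ ways to choose half-edges for $H$. With $Q=(3N+m)/2$, each choice occurs with probability $\prod_{i<h}(2Q-2i-1)^{-1}\leq\prod_{i<h}(Q-i)^{-1}\leq(\ee/Q)^h$.

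\subsection{Counting graphs and triangulations}

The group of order $6^NN!$ that renames the trivalent vertices and their half-edges acts on $\Omega_{N,m}$. Its orbits are the isomorphism classes and its stabilizers are the automorphism groups. We set
$$
w_{N,m}=\frac{|\Omega_{N,m}|}{6^NN!}=\frac{(3N+m-1)!!}{6^NN!}\qquad\text{and}\qquad w_N=w_{N,0}.
$$
Stirling's formula and a direct computation give, for even $N\geq2$,
\begin{equation}\label{eq_w}
w_N\sim\frac{1}{\sqrt{\pi N}}\left(\frac{3N}{4\ee}\right)^{N/2}\qquad\text{and}\qquad \frac{w_{N+2}}{w_N}=\frac{(3N+5)(3N+1)}{12(N+2)}\leq N.
\end{equation}
We need two known counts. The first is due to Wormald.

\begin{thm}\cite[Theorem C]{PP}
The number $I_N$ of isomorphism classes of cubic graphs with $N$ vertices and no leaves satisfies $I_N\sim \ee^2w_N$ for even $N\to\infty$.
\end{thm}

The proportion of disconnected classes is at most $\sum I_kI_{N-k}/I_N\leq C\sum (k/N)^{k/2}=o(1)$, where the sums run over even $k$ with $2\leq k\leq N/2$. Hence
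\begin{equation}\label{eq_pg}
p\left(\MP{\Sigma_g}\right)\sim \ee^2w_{2g-2}.
\end{equation}

\begin{thm}\cite{WL}, \cite[Theorem 1.1]{BV}
Give each vertex of $\MFo{\Sigma_{g,1}}$ the weight $1/k$, where $k$ is the number of orientation preserving symmetries of the triangulation. The total weight is
$$
M_g=\frac{2\,(6g-5)!}{12^g\,g!\,(3g-3)!}.
$$
\end{thm}

With $N=4g-2$, Stirling's formula turns this into
\begin{equation}\label{eq_mg}
M_g\sim\frac{2}{3\sqrt\pi\,N^{3/2}}\left(\frac{3N}{\ee}\right)^{N/2}\sim\frac{2}{3N}\,2^Nw_N.
\end{equation}

\subsection{Permutations with a small defect}

For an unordered pair $P=\{u,v\}$ of vertices, with $u=v$ allowed, let $\mu(P)$ be the number of edges of $\Gamma$ joining $u$ and $v$. In what follows, permutations act on the trivalent vertices and fix the leaves. The next notion is a variant of the edge defect of \cite{PP} (see also \cite{KSV}).

\begin{dff}
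A pair $P$ is defective for a permutation $\sigma$ if $\mu(\sigma P)\neq\mu(P)$. The defect $\df(\sigma)$ is the number of defective pairs.
\end{dff}

Note that $\df(\sigma\tau)\leq\df(\sigma)+\df(\tau)$.

\begin{lem}\label{lem_defect}
Let $2\leq a\leq N$. The probability that there is a permutation that moves exactly $a$ vertices and has defect at most $a/24$ is at most $C^aN^{-a/8}$.
\end{lem}

\begin{proof}
Fix $\sigma$ with support $A$ of size $a$ and with $c\leq a/2$ non-trivial cycles. Choose a base point in each of these cycles. Suppose that $\df(\sigma)\leq a/24$, and let $H$ consist of the edges of $\Gamma$ that meet $A$. We count the possibilities for $H$ using the orbits of $\sigma$ on the pairs that meet $A$.

An orbit on which $\mu$ is not constant breaks up into maximal runs $P,\sigma P,\ldots,\sigma^jP$ on which $\mu$ is constant. The last pair of a run is defective, so there are at most $a/24$ runs altogether. A run with $\mu>0$ is determined by its first pair, its length (at most $3a$) and the value of $\mu$. So this part of $H$ can be chosen in at most $(CN^3)^{a/24}$ ways.

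Call an orbit {\it full} if $\mu$ is constant and positive on it. A full orbit that meets a non-trivial cycle of $\sigma$ passes through its base point, and uses at least one of the three half-edges there. There are three types of full orbits:
\begin{itemize}[leftmargin=0.4in]
\item[(i)] The pairs have one end outside $A$. Such an orbit contains at least two pairs.
\item[(ii)] The pairs are of the form $\{v,\sigma^{\ell/2}v\}$, with $v$ in a cycle of even length $\ell$.
\item[(iii)] All other orbits. Such an orbit joins two different cycles, or consists of loops, or contains two distinct pairs $\{v,\sigma^jv\}$ and $\{v,\sigma^{-j}v\}$ at a base point $v$. In each case it uses at least two half-edges at base points, so there are at most $3c/2$ of these orbits.
\end{itemize}
Assign each full orbit to a base point through which it passes. There are at most $C^c$ ways to prescribe the types and values of $\mu$ of the orbits assigned to each base point. An orbit is then determined by the other end of one of its pairs at that base point. For this end there are at most $N+m$ choices in type (i), one in type (ii) and $a$ in type (iii).

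Suppose that there are $t\leq 3c$ orbits of type (i). Then there are at most $C^aN^{a/8+t}a^{3c/2}$ possibilities for $H$. At least $2t$ edges leave $A$, so $H$ has between $3a/2+t$ and $3a$ edges. Applying \eqref{eq_sub} and summing over $t$ gives
$$
\Pro{\df(\sigma)\leq a/24}\leq C^aN^{a/8-3a/2}a^{3c/2}.
$$
Writing the cycles of $\sigma$ one after the other, in any order, shows that there are at most $2^aN^a/c!$ permutations with given $a$ and $c$. Moreover $a^{3c/2}/c!\leq \ee^aa^{c/2}\leq \ee^aN^{a/4}$. Since $1+\frac18-\frac32+\frac14=-\frac18$, summing over $\sigma$ and $c$ finishes the proof.
\end{proof}

We fix the constants $R=48\cdot32$ and $\rho=2R+24$. A cycle of $\Gamma$ is {\it short} if it has length at most $2\rho+2$. This includes loops and double edges.

\begin{dff}
Let $a(\Gamma)$ be the largest $a\geq 0$ for which some permutation moves exactly $a$ vertices and has defect at most $a/24$. Let $z(\Gamma)$ be the largest number of vertex-disjoint short cycles. We set $b(\Gamma)=\max\{a(\Gamma),z(\Gamma)\}\leq N$.
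\end{dff}

The number $b(\Gamma)$ controls all permutations of small defect simultaneously. To see this we use random subproducts, a device from computational group theory \cite{BLS}.

\begin{lem}\label{lem_exc}
Every cubic graph $\Gamma$ has a set $E$ of at most $C\,b(\Gamma)$ vertices such that:
\begin{itemize}[leftmargin=0.4in]
\item[(a)] every short cycle meets $E$,
\item[(b)] every permutation of defect $0$ has its support in $E$,
\item[(c)] every permutation of defect at most $32$ moves fewer than $R$ vertices outside $E$,
\item[(d)] every automorphism fixes all half-edges at vertices at distance at least $2$ from $E$.
\end{itemize}
\end{lem}

\begin{proof}
Start with $U=\emptyset$. As long as some permutation violates (b) or (c) with $U$ in place of $E$, add its support to $U$. Let $\sigma_1,\ldots,\sigma_k$ be the permutations used. Step $i$ adds at least $48\df(\sigma_i)$ vertices, so the final set satisfies $\sum_i\df(\sigma_i)\leq|U|/48$.

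Let $\sigma=\sigma_k^{\varepsilon_k}\cdots\sigma_1^{\varepsilon_1}$, with the $\varepsilon_i\in\{0,1\}$ independent and uniform. Given $x\in U$, let $i$ be the least index with $\sigma_i(x)\neq x$. Changing $\varepsilon_i$ changes $\sigma(x)$, so $\sigma$ moves $x$ with probability at least $1/2$. Hence some such $\sigma$ moves at least $|U|/2$ vertices. Its defect is at most $|U|/48$, and therefore $|U|\leq2a(\Gamma)$.

Let $E$ be the union of $U$ and the vertices of a maximal family of disjoint short cycles. Then (a), (b) and (c) hold. A vertex at distance at least $2$ from $E$ carries no loop or multiple edge by (a). By (b), every automorphism fixes this vertex and its neighbours. This gives (d).
\end{proof}

\begin{prp}\label{prp_tail}
Let $N$ be large and $t\geq\sqrt N$. At most $N^{-t/10}w_{N,m}$ isomorphism classes of connected cubic graphs with $N$ trivalent vertices and $m$ leaves have $b(\Gamma)\geq t$.
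\end{prp}

\begin{proof}
There are at most $N^\ell$ possible cycles of length $\ell$, so \eqref{eq_sub} gives $\Pro{z(\Gamma)\geq j}\leq C^j/j!$. Together with Lemma \ref{lem_defect} this shows that
$$
\Pro{b(\Gamma)=j}\leq C^jN^{-j/8}\quad\text{for all }j\geq\sqrt N.
$$
An automorphism of a connected graph can be specified by choosing the image of one trivalent vertex and then exploring the graph, choosing the images of the half-edges at each vertex in turn. There are at most $6$ choices at each vertex, and by Lemma \ref{lem_exc}(d) there is a choice at no more than $4|E|$ vertices. Thus $|\Aut(\Gamma)|\leq NC^{b(\Gamma)}$. By the orbit-stabilizer theorem, the number of classes in question is at most
$$
w_{N,m}\sum_{j\geq t}NC^jN^{-j/8}\leq N^{-t/10}w_{N,m}
$$
for large $N$.
\end{proof}

\subsection{Rigid edges}

We now translate this into a statement about moves.

\begin{dff}
An active edge $e$ of an object $X$ is rigid if it is not a loop and has the following property. Let $X_1$ be obtained from $X$ by at most two moves, and let $X'$ and $X''$ be obtained from $X_1$ by at most two moves each. If exactly one of the moves leading from $X_1$ to $X'$ and $X''$ is at $e$, then $X'$ and $X''$ are not equivalent.

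We write $\beta(X)$ for the number of active edges of $X$ that are not rigid.
\end{dff}

\begin{prp}\label{prp_rigid}
In every move system, $\beta(X)\leq C\,b(\Gamma(X))$.
\end{prp}

\begin{proof}
Let $\Gamma=\Gamma(X)$ and take $E$ as in Lemma \ref{lem_exc}. It suffices to show that an active edge $e$ is rigid if both its ends are at distance more than $\rho$ from $E$. Let $V_j$ be the set of vertices at distance $j$ from the set of ends of $e$. The ball $V_0\cup\cdots\cup V_\rho$ contains no short cycle, so it induces a tree.

Take $X_1$, $X'$ and $X''$ as in the definition. Suppose that there is an isomorphism $\Gamma(X')\to\Gamma(X'')$, and let $\sigma$ be the permutation it induces on the common vertex set. A Whitehead move changes $\mu$ on at most four pairs, and both $X'$ and $X''$ are within four moves of $X$. Hence $\sigma$ has defect at most $32$ on $\Gamma$, and it moves fewer than $R$ vertices of the ball. At most six moves are involved, so at most $12$ vertices occur as an end of an edge at which a move is being made. By the choice of $\rho$, there is an $r<\rho$ such that $V_r\cup V_{r+1}$ contains none of these $12$ vertices and is fixed pointwise by $\sigma$.

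Let $I=V_0\cup\cdots\cup V_r$. The edges that meet $I$ form a cubic tree $B$, whose leaves are the vertices of $V_{r+1}$ and the leaves of $\Gamma$ in $I$. None of our moves affects the edges between $V_r$ and $V_{r+1}$, and these are the only edges leaving $I$. So each move either is a Whitehead move of this tree or leaves it unchanged. We obtain trees $B'\subset\Gamma(X')$ and $B''\subset\Gamma(X'')$ with the same leaves as $B$.

In both graphs, $I$ is the component of the complement of $V_{r+1}$ that contains $V_r$ (or the whole vertex set if $V_{r+1}$ is empty). So the isomorphism maps $B'$ to $B''$ and fixes all their leaves. In particular the two trees have the same splits. But exactly one of the moves leading from $X_1$ to $X'$ and $X''$ is at $e$, so the split of $e$ in $B'$ crosses the split of $e$ in $B''$. This is a contradiction.
\end{proof}

\section{Random embeddings with triangles and squares}

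In this section we determine the genus of the graph of any move system in which most edges are rigid.

\subsection{Choosing the faces}

A hypergraph is {\it linear} if any two vertices lie in at most one common hyperedge. We use the following case of a theorem of Molloy and Reed.

\begin{thm}\label{thm_MR}\cite{MR}
For large $\Delta$, the hyperedges of a linear $4$-uniform hypergraph of maximal degree at most $\Delta$ can be partitioned into at most $\Delta+C\Delta^{3/4}(\log\Delta)^4$ matchings.
\end{thm}

\begin{prp}\label{prp_embed}
Let $s\in\{2,3\}$ and $\varepsilon\geq0$. Let $G$ be a connected simple graph with $p$ vertices and maximal degree at most $(s-1)d$. Suppose that we are given a family of edge-disjoint copies of $K_s$ in $G$, called lines, and a family of $4$-cycles, called squares, such that:
\begin{itemize}[leftmargin=0.4in]
\item[(i)] the edges of each square lie in four different lines,
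\item[(ii)] each path of length two lies in at most one square,
\item[(iii)] there are at least $(1-\varepsilon)(s-1)^2d^2p/8$ squares.
\end{itemize}
Then
$$
\gamma(G)\leq\left(\frac{2s-1}{24}+O\left(\varepsilon+d^{-1/9}\right)\right)dp.
$$
\end{prp}

\begin{proof}
Since $\gamma(G)\leq dp$, we may assume that $d$ is large and $\varepsilon<1$. Each vertex lies on at most $d$ lines, and by (ii) each edge lies in at most $(s-1)d$ squares. Two distinct darts lie in at most one directed square: this follows from (ii) if they share a vertex, and otherwise they determine the four vertices in order. Set
$$
L=\lfloor d^{1/8}\rfloor\qquad\text{and}\qquad D=\frac{d}{(s-1)^2L^4}\geq\frac{\sqrt d}{4}.
$$

We make the following independent random choices. If $s=3$, we orient each line cyclically, uniformly at random. The resulting directed triangles are to become faces, and the three darts of a line that run in the opposite direction are called {\it free}. If $s=2$, both darts of each line are free. In either case there are at most $dp$ free darts. Next, for each line $\ell$ and each vertex $v\in\ell$ we choose a uniform colour $\chi(v,\ell)\in\mathbb Z/L\mathbb Z$.

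A directed square is {\it admissible} if its four darts are free and
$$
\chi(v,\ell')=\chi(v,\ell)+1
$$
whenever it enters a vertex $v$ along a line $\ell$ and leaves it along a line $\ell'$. By (i) this has probability $(s-1)^{-4}L^{-4}$. Let $\mathcal H$ be the linear $4$-uniform hypergraph whose vertices are the free darts and whose hyperedges are the admissible directed squares. By (iii), its expected number of hyperedges is at least $(1-\varepsilon)Ddp/4$.

We now bound the degree $Z_x$ of a dart $x$ in $\mathcal H$. Condition on all choices made on the line of $x$, and suppose that $x$ is free. Each directed square through $x$ is admissible with probability $(s-1)^{-3}L^{-4}$, so $\mathbb E[Z_x]\leq D$. Two of these events are independent unless the squares share a second line. A line has at most six darts, so any second line is used by at most six directed squares through $x$. Each event is therefore independent of all but at most $15$ of the others. It follows that $\operatorname{Var}(Z_x)\leq16D$ and
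$$
\mathbb E\left[\max\{Z_x-D,0\}\right]\leq4\sqrt D.
$$
At each free dart $x$ with $Z_x>\lceil D\rceil$ we delete $Z_x-\lceil D\rceil$ hyperedges. For some outcome of the random choices, this leaves a hypergraph of maximal degree at most $\lceil D\rceil$ with at least $(1-\varepsilon)Ddp/4-4\sqrt D\,dp$ hyperedges. By Theorem \ref{thm_MR}, it has a matching $\mathcal M$ with
$$
|\mathcal M|\geq\left(1-\varepsilon-O\left(D^{-1/4}(\log D)^4\right)\right)\frac{dp}{4}\geq\left(1-\varepsilon-O\left(d^{-1/9}\right)\right)\frac{dp}{4}.
$$

Let $\mathcal K$ consist of the directed squares in $\mathcal M$ and, if $s=3$, of all the directed triangles. No two of these cycles share a dart. If $s=3$, each line contains an edge of at most $6d$ squares, so by (i) and (iii) there are at least $(1-\varepsilon)dp/3$ triangles.

It remains to count blossoms. Give a neighbour $u$ of $v$ the colour $\chi(v,\ell)$, where $\ell$ is the line containing $uv$ (if there is one). A step of $\theta_v$ that comes from a square raises the colour by $1$, and a step that comes from a triangle preserves it. Two triangle steps cannot be consecutive, because the reverse of a dart of a triangle is free. So the number of square steps in a blossom is a positive multiple of $L$. There are at most $dp$ square steps in total, and hence at most $dp/L$ blossoms.

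As $G$ has at most $(s-1)dp/2$ edges, Lemma \ref{lem_upper} gives
$$
\gamma(G)\leq\frac12\left(\frac{s-1}{2}-\frac14-\frac{s-2}{3}+O\left(\varepsilon+d^{-1/9}\right)\right)dp,
$$
which is the required bound.
\end{proof}

\subsection{The genus of a move system}

\begin{thm}\label{thm_main}
Let $G$ be the graph of a move system with parameters $s$ and $d$. Let $p=p(G)$, and let $\bar\beta$ be the mean of $\beta(X)$ over the vertices $[X]$ of $G$. Then
$$
\gamma(G)=\left(\frac{2s-1}{24}+O\left(\frac{\bar\beta}{d}+d^{-1/9}\right)\right)dp.
$$
\end{thm}

\begin{proof}
We may assume that $d$ is large and $\bar\beta\leq d/4$. We write $X^e$ for the result of a move at $e$ (for $s=3$ this involves a choice). Call an active edge $e$ {\it regular} in $X$ if it is not a loop, the members of the pencil of $(X,e)$ are pairwise inequivalent, and no $X^e$ is equivalent to an $X^f$ with $f\neq e$. The definition of rigidity gives:
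\begin{itemize}[leftmargin=0.4in]
\item[($*$)] If $e$ is rigid in $X$, then it is regular in every object obtained from $X$ by at most one move at $e$ and at most one move at an edge having no end in common with $e$.
\end{itemize}

We first prove the upper bound. If $e$ is regular in all members of the pencil of $(X,e)$, we call the copy of $K_s$ spanned by their classes a line. Suppose that two lines share an edge, and let $[X]$ be one of its ends. Using equivalences, we can describe both lines by pencils at the same object $X$. By regularity they come from the same edge of $X$, so they coincide. Lines are therefore edge-disjoint.

A square is a closed walk
$$
[X],\;[X^e],\;[X^{ef}],\;[X^f]
$$
given by commuting moves at edges $e$ and $f$ without a common end, such that the pencils of all four moves define lines. This description is the same from each of the four corners. By regularity in $X$ and $X^e$, the four vertices are distinct. Consecutive sides lie in different lines by regularity, and opposite sides do so because a line has at most three vertices. If a square contains a given path of length two with midpoint $[X]$, then regularity determines the two moves on $X$, and hence the square. So (i) and (ii) of Proposition \ref{prp_embed} hold.

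By ($*$), any two rigid edges of $X$ without a common end give $(s-1)^2$ squares through $[X]$, and all these squares are distinct. An edge shares an end with at most four others, so the number of squares is at least
$$
\frac14\sum_{[X]}(s-1)^2\,\frac{(d-\beta(X))(d-\beta(X)-5)}{2}\geq\left(1-\frac{2\bar\beta+5}{d}\right)\frac{(s-1)^2d^2p}{8}.
$$
Proposition \ref{prp_embed} now gives the upper bound.

We turn to the lower bound. By ($*$), the moves at rigid edges of $X$ lead to $(s-1)(d-\beta(X))$ distinct neighbours of $[X]$, which we call {\it good}. There are at most $2\beta(X)$ other neighbours. In particular $G$ has
$$
q\geq\tfrac12(s-1)(d-\bar\beta)p
$$
edges. We claim that $[X^e]$ and $[X^f]$ are not adjacent if $e\neq f$ are rigid. Otherwise some $X^{eh}$ is equivalent to $X^f$. If $h=f$, exactly one of these three moves is at $e$. If $h\neq f$, exactly one of them is at $f$. Either case contradicts rigidity.

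Take a minimal genus embedding and count the corners of triangular faces at $[X]$. At most $4\beta(X)$ corners involve a neighbour that is not good. By the claim, every other corner of a triangular face lies between two neighbours that come from the same rigid edge. There is no such corner if $s=2$. If $s=3$ there are at most $d$, since two neighbours bound more than one corner only at a vertex of degree two. Hence
$$
3f_3\leq\left((s-2)d+4\bar\beta\right)p.
$$
Lemma \ref{lem_lower} gives
$$
\gamma(G)\geq\left(\frac{s-1}{8}-\frac{s-2}{24}\right)dp-O\left((\bar\beta+1)p\right),
$$
and the coefficient of $dp$ equals $(2s-1)/24$.
\end{proof}

\section{The genus of the modular pants graph}

All that is left to do is to bound $\bar\beta$. We begin with unlabelled punctures.

\begin{thm}\label{thm_mp}
Let $g\geq2$, $0\leq n\leq g$ and $G=\MP{\Sigma_{g,n}}$. Then
$$
\gamma(G)=\left(\frac5{24}+O\left(g^{-1/9}+\frac ng\right)\right)(3g-3+n)\,p(G).
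$$
\end{thm}

\begin{proof}
We may assume that $g$ is large. The graphs $\Gamma(X)$ have $N=2g-2+2n$ vertices and no leaves. Take the dual graph of a pants decomposition of $\Sigma_g$, subdivide one edge $n$ times and attach a leaf at each new vertex. This gives a vertex of $G$, from which the original graph can be recovered. So by \eqref{eq_pg} and \eqref{eq_w},
$$
p(G)\geq p\left(\MP{\Sigma_g}\right)\geq w_{2g-2}\geq N^{-n}w_N.
$$
The class $[X]$ is determined by $\Gamma(X)$ and the set of $n$ vertices that represent punctures, so each isomorphism class of cubic graphs comes from at most $N^n$ vertices of $G$. By Proposition \ref{prp_tail}, for $t\geq\sqrt N$ the proportion of vertices of $G$ with $b(\Gamma(X))\geq t$ is at most $N^{2n-t/10}$.

For $t=\sqrt N+20n+10$ this proportion is at most $1/N$. Since $b\leq N$, the mean of $b(\Gamma(X))$ is at most $t+1$. Proposition \ref{prp_rigid} gives $\bar\beta=O(\sqrt g+n)$, and we conclude by Theorem \ref{thm_main} with $s=3$.
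\end{proof}

\begin{cor}\label{cor_mp}
For $g\to\infty$ we have
$$
\gamma\left(\MP{\Sigma_g}\right)\sim \frac{5\ee^3}{12\sqrt{\pi}}\cdot\frac{1}{\sqrt{2g-2}}\left(\frac{6g-6}{4\ee}\right)^g.
$$
\end{cor}

\begin{proof}
By Theorem \ref{thm_mp}, \eqref{eq_pg} and \eqref{eq_w}, the genus is asymptotic to
$$
\frac5{24}\,(3g-3)\,\frac{\ee^2}{\sqrt{\pi(2g-2)}}\left(\frac{6g-6}{4\ee}\right)^{g-1}.
$$
Now use $3g-3=2\ee\cdot\frac{6g-6}{4\ee}$.
\end{proof}

Labelled punctures can be treated as leaves in the configuration model. This is what removes the restriction on $n$.

\begin{proof}[Proof of Theorem C]
Let $G=\MPl{\Sigma_{g,n}}$ and $N=2g-2+n$. We have $N-1\leq\kappa\leq3N/2$, and we may assume that $N$ is large. Since $n\leq N+2$,
$$
w_{N,n}\leq C^NN^{(3N+n)/2-N}\leq C^NN^{g+n}.
$$
If $g\geq2$, attaching the leaves along one edge in all possible orders gives $p(G)\geq p(\MP{\Sigma_g})\,n!/2$. If $g=1$, attaching them around a cycle gives $p(G)\geq(n-1)!/2$. If $g=0$, then $p(G)=(2n-5)!!$. Using \eqref{eq_pg} and the inequality $x^x\geq\ee^{-N}N^x$ for $x\geq0$ (with $0^0=1$), we get in all cases
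$$
p(G)\geq C^{-N}g^gn^n\geq C^{-N}N^{g+n}.
$$
By Proposition \ref{prp_tail}, for $t\geq\sqrt N$ the proportion of vertices of $G$ with $b(\Gamma(X))\geq t$ is at most $C^NN^{-t/10}$. This is at most $1/N$ when $t$ is a large enough constant multiple of $N/\log N$. Hence $\bar\beta=O(\kappa/\log\kappa)$ by Proposition \ref{prp_rigid}, and Theorem \ref{thm_main} applies.
\end{proof}

\section{The genus of the modular flip graph}

Rigidity was deduced from the dual graph alone, so the same argument works for triangulations.

\begin{thm}\label{thm_mf}
Let $g\geq2$ and $1\leq n\leq g$, and let $G$ be $\MF{\Sigma_{g,n}}$ or $\MFo{\Sigma_{g,n}}$. Then
$$
\gamma(G)=\left(\frac18+O\left(g^{-1/9}+\frac ng\right)\right)(6g-6+3n)\,p(G).
$$
\end{thm}

\begin{proof}
Again we may assume that $g$ is large. Let $N=4g-4+2n$. Starting from a triangulation of $\Sigma_{g,1}$, insert $n-1$ punctures one at a time, joining each to the three corners of the triangle that contains it. The original triangulation can be recovered once we know which puncture was the first. So $p(G)\geq M_g/(2n)$, and \eqref{eq_w} and \eqref{eq_mg} give
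$$
2^Nw_N\leq(4N)^{n-1}\,2^{4g-2}w_{4g-2}\leq(4N)^{n-1}\cdot2NM_g\leq N^{3n}p(G).
$$
A cubic graph on $N$ vertices has $2^N$ choices of cyclic orders, so it is dual to at most $2^N$ vertices of $G$. By Proposition \ref{prp_tail}, for $t\geq\sqrt N$ the proportion of vertices of $G$ with $b(\Gamma(X))\geq t$ is at most $N^{3n-t/10}$. For $t=\sqrt N+30n+10$ this is at most $1/N$. As before $\bar\beta=O(\sqrt g+n)$, and we apply Theorem \ref{thm_main} with $s=2$.
\end{proof}

\begin{cor}\label{cor_mf}
For $g\to\infty$ we have
$$
\gamma\left(\MF{\Sigma_{g,1}}\right)\sim\frac12\,\gamma\left(\MFo{\Sigma_{g,1}}\right)\sim \frac{\ee}{48\sqrt{\pi}}\cdot\frac{1}{(4g-2)^{3/2}}\left(\frac{12g-6}{\ee}\right)^{2g}.
$$
\end{cor}

\begin{proof}
Let $N=4g-2$. By the previous proof, all but a proportion $1/N$ of the vertices $[X]$ of $\MFo{\Sigma_{g,1}}$ have $b(\Gamma(X))=O(\sqrt N)$. For these and for large $g$, Lemma \ref{lem_exc}(d) provides a triangle each of whose sides is preserved by every homeomorphism that preserves $X$. Such a homeomorphism preserves the orientation, and passing from triangle to triangle shows that it acts trivially on $X$. So these triangulations have no symmetries and differ from their mirror images. It follows that
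$$
p\left(\MFo{\Sigma_{g,1}}\right)\sim M_g\qquad\text{and}\qquad p\left(\MF{\Sigma_{g,1}}\right)\sim M_g/2.
$$
By Theorem \ref{thm_mf} and \eqref{eq_mg}, the genus of $\MF{\Sigma_{g,1}}$ is asymptotic to
$$
\frac{6g-3}{16}\cdot\frac{2}{3\sqrt\pi\,(4g-2)^{3/2}}\left(\frac{12g-6}{\ee}\right)^{2g-1},
$$
and that of $\MFo{\Sigma_{g,1}}$ to twice this. Now use $6g-3=\frac{\ee}{2}\cdot\frac{12g-6}{\ee}$.
\end{proof}

We finish with the flip graph $\mathcal A_k$ of a convex $k$-gon, which is the $1$-skeleton of the associahedron.

\begin{cor}\label{cor_ass}
We have
$$
\gamma(\mathcal A_k)=\left(\frac18+O\left(k^{-1/9}\right)\right)\frac{k-3}{k-1}\binom{2k-4}{k-2}.
$$
\end{cor}

\begin{proof}
The $\frac1{k-1}\binom{2k-4}{k-2}$ triangulations of the polygon form a move system with $s=2$ and $d=k-3$. Its cubic graphs are trees whose leaves are labelled by the sides. If $X'$ and $X''$ are as in the definition of rigidity, then the splits of $e$ in their trees cross, so they are different triangulations. Thus $\bar\beta=0$, and Theorem \ref{thm_main} gives the result.
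\end{proof}

\end{document}
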